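\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmi}{Theorem}
\renewcommand{\thethmi}{\Alph{thmi}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\s}{\mathfrak S}
\newcommand{\cC}{\mathcal C}
\newcommand{\dist}{\mathsf{d}}
\newcommand{\nest}{\sqsubseteq}
\newcommand{\propnest}{\sqsubset}
\newcommand{\trans}{\pitchfork}
\newcommand{\B}{\operatorname{Big}}

\title[Short conjugators without axes]{Short conjugators in\\ hierarchically hyperbolic groups, without axes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Abbott and Behrstock proved that conjugate Morse elements of a hierarchically hyperbolic group are conjugate by an element of linearly bounded length. We give a short proof of this theorem. Its starting point is that, in any metric space, a shortest geodesic from a point to an orbit of an isometry is far from its own translate when the translation length is large. The same observation gives a short proof of their second theorem, which treats powers of all infinite order elements in a class of groups containing the compact special groups.
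\end{abstract}

\maketitle

A subset of a finitely generated group has the \emph{linear conjugator property} if, whenever two of its elements $a,b$ are conjugate, some conjugator has word length bounded by a fixed linear function of $|a|+|b|$. Lys\"enok established this for all elements of a hyperbolic group \cite{Lys}. In mapping class groups it is due to Masur--Minsky for pseudo-Anosov elements \cite[Theorem~7.2]{MM} and to Tao in general \cite{Tao}; Behrstock--Dru\c{t}u gave another approach, which also applies to other groups \cite{BD}. See \cite{BRS} for a recent survey.

Hierarchically hyperbolic groups \cite{BHS1,BHS2} include mapping class groups and compact special groups. An element $b$ is \emph{Morse} if $j\mapsto b^j$ is a quasi-geodesic and every quasi-geodesic with endpoints on $\langle b\rangle$ stays within a distance of $\langle b\rangle$ that is controlled by $b$ and the quasi-geodesic constants. Our purpose is to give a simpler proof of the following theorem. Note that its constants are the same for all Morse elements.

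\begin{thmi}[{Abbott--Behrstock \cite{AB}}]\label{thm:A}
For every hierarchically hyperbolic group $G$ there are constants $K,C$ with the following property. Any two conjugate Morse elements $a,b\in G$ satisfy $ga=bg$ for some $g\in G$ with
\[
|g|\leq K(|a|+|b|)+C.
\]
\end{thmi}

We keep the outline of \cite{AB}, which descends from \cite{MM}: multiply a conjugator by a power of $b$, bound its projection to each domain, and add up the bounds with the distance formula. We also quote the same general facts about hierarchically hyperbolic groups. What changes is the geometric argument in the middle. In \cite{AB} one constructs uniform quasi-geodesic axes for $a$ and $b$, shows that they pass near the projections of certain hierarchy paths, slides the conjugator to align the resulting points, and locates the relevant domains by projecting to an axis.

Here we take the conjugator that is shortest in the top-level hyperbolic space among its translates by powers of $c=b^N$, for a uniform $N$. The triangle inequality alone then shows that the corresponding geodesic $\gamma$ is far from $c\gamma$ (Lemma~\ref{lem:far}), and the bound in every domain follows at once. No axes, hierarchy paths, nearest point projections or stability of quasi-geodesics enter the argument. Lemma~\ref{lem:far} is a quantitative form of a classical cut-and-paste principle: a shortest path in a quotient space does not cross itself.

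\medskip

Abbott and Behrstock also removed the Morse hypothesis, at the cost of passing to a power, for groups with three additional properties. These are recalled in Section~\ref{sec:family}, where we show that our argument proves this result too.

\begin{thmi}[{Abbott--Behrstock \cite{AB}}]\label{thm:B}
Suppose that the hierarchically hyperbolic group $(G,\s)$ has the $\mathbf F_U$ stabilizers, orthogonal decomposition, and commutative properties. Then there are constants $K,C$ and $N\geq1$ such that any two conjugate infinite order elements $a,b\in G$ satisfy $ga^N=b^Ng$ for some $g\in G$ with
\[
|g|\leq K(|a|+|b|)+C.
\]
\end{thmi}

No result of \cite{AB} is used in either proof.

\section{Background}\label{sec:background}

\subsection{Hyperbolic geometry}
The \emph{stable translation length} of an isometry $c$ of a metric space is $\tau(c)=\lim_{j\to\infty}\dist(p,c^jp)/j$. It does not depend on the point $p$, and
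\begin{equation}\label{eq:tau}
|j|\,\tau(c)=\tau(c^j)\leq \dist(p,c^jp)\qquad\text{for all $p$ and all $j\in\mathbb Z$.}
\end{equation}
In a $\delta$--hyperbolic geodesic space, every point on a side of a geodesic quadrilateral is within $2\delta$ of one of the other three sides. This is our only direct use of hyperbolicity.

\subsection{Hierarchically hyperbolic groups}
We refer to \cite[Section~1]{BHS2} for the definition and list the parts that we need. Fix a finite generating set of $G$, and let $\dist_G(x,y)=|x^{-1}y|$.

A hierarchically hyperbolic group $(G,\s)$ comes with a set $\s$ of \emph{domains} and, for each $U\in\s$, a $\delta$--hyperbolic geodesic space $\cC U$ and a projection $\pi_U$ from $G$ to $\cC U$. The set $\s$ is partially ordered by \emph{nesting} $\nest$ and has a largest element $S$. We write $\propnest$ for proper nesting. Two domains that are not $\nest$--comparable are either \emph{orthogonal} ($\perp$) or \emph{transverse} ($\trans$). If $U\propnest V$ or $U\trans V$, there is a uniformly bounded set $\rho^U_V\subseteq\cC V$. The group acts on $\s$ with finitely many orbits, preserving the three relations. Each $g\in G$ gives isometries $\cC U\to\cC(gU)$, compatibly with multiplication, and $g\pi_U(x)=\pi_{gU}(gx)$.

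The projections take values in uniformly bounded sets, but we may treat them as single-valued. Indeed, choose $p_V\in\pi_V(1)$ for each $V$ and replace $\pi_U(x)$ by its point $x\,p_{x^{-1}U}$. This preserves equivariance and changes distances by a uniformly bounded amount. We also replace each $\rho^U_V$ by one of its points. Now $\dist_U(x,y)=\dist_{\cC U}(\pi_U(x),\pi_U(y))$ is a pseudometric on $G$, and $\dist_{gU}(gx,gy)=\dist_U(x,y)$. For $p\in\cC U$, we let $\dist_U(x,p)$ be the distance from $\pi_U(x)$ to $p$. If $c$ fixes $U$, we let $\tau_U(c)$ be its stable translation length on $\cC U$.

There is a constant $E\geq2\delta$ such that the following hold for all $x,y\in G$.
\begin{itemize}
\item \textbf{(Bounded geodesic image.)} If $U\propnest V$ and $\dist_U(x,y)>E$, then every geodesic in $\cC V$ from $\pi_V(x)$ to $\pi_V(y)$ passes within $E$ of $\rho^U_V$.
\item \textbf{(Consistency.)} If $U\trans V$, then $\min\{\dist_U(x,\rho^V_U),\dist_V(x,\rho^U_V)\}\leq E$.
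\item \textbf{(Projections.)} For every $U$, we have $\dist_U(x,y)\leq E\,\dist_G(x,y)+E$.
\end{itemize}
The first item is the usual combination of the bounded geodesic image axiom with the consistency axiom for nested domains. The other two are axioms, and are needed only for Theorem~\ref{thm:B}.

Let $\Sigma_s(x,y)$ be the sum of those numbers $\dist_U(x,y)$, $U\in\s$, that are at least $s$.

\begin{thm}[Distance formula; {\cite[Theorem~4.5]{BHS2}}]\label{thm:df}
There is $s_0$ such that for each $s\geq s_0$ there is $A\geq 1$ with
\[
A^{-1}\,\Sigma_s(x,y)-A\leq \dist_G(x,y)\leq A\,\Sigma_s(x,y)+A\qquad\text{for all }x,y\in G.
\]
\end{thm}

\subsection{Morse and axial elements}
As in \cite{AB}, the Morse hypothesis enters only through the following known fact.

\begin{thm}[{\cite{ABD,BHS1,Bow}}]\label{thm:lox}
Every hierarchically hyperbolic group $G$ has a hierarchically hyperbolic group structure for which there is $\tau_0>0$ with $\tau_S(b)\geq\tau_0$ for all Morse elements $b\in G$.
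\end{thm}

Precisely, \cite[Theorem~B]{ABD} gives a structure in which the orbit maps of each stable subgroup are quasi-isometric embeddings into $\cC S$. A Morse element generates a stable subgroup, so it is loxodromic on $\cC S$. The action on $\cC S$ is acylindrical \cite[Theorem~K]{BHS1}. Finally, the loxodromic elements of an acylindrical action on a hyperbolic space have stable translation lengths bounded away from zero \cite[Lemma~2.2]{Bow}.

For Theorem~\ref{thm:B} we also need the set $\B(b)$ of domains $U$ for which $\pi_U(\langle b\rangle)$ is unbounded. Note that $\B(b^j)=\B(b)$ for $j\neq0$, since $\langle b^j\rangle$ and $\langle b\rangle$ are at finite Hausdorff distance.

\begin{thm}[{\cite[Section~6]{DHS}, \cite{DHScor}, \cite[Lemma~2.1]{BHS2}}]\label{thm:big}
There are integers $n,M\geq1$, depending only on $(G,\s)$, such that for every infinite order element $b$, the set $\B(b)$ is non-empty, consists of at most $n$ pairwise orthogonal domains, and is fixed elementwise by $b^M$.
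\end{thm}

\section{Proof of Theorem~\ref{thm:A}}\label{sec:A}

We begin with the observation that replaces the geometry of axes. The error term $\varepsilon$ is included for Section~\ref{sec:family}; for Theorem~\ref{thm:A} it is zero.

\begin{lem}\label{lem:far}
Let $c$ be an isometry of a metric space, let $\varepsilon\geq0$, and let $\gamma$ be a geodesic from $x$ to $y$. If $\dist(x,y)\leq\dist(x,c^{\pm1}y)+\varepsilon$ for both signs, then $\tau(c)\leq 2\,\dist(p,cq)+\varepsilon$ for all $p,q\in\gamma$.
\end{lem}

\begin{proof}
Put $r=\dist(p,cq)$. Switching between $\gamma$ and $c\gamma$ at the points $p$ and $cq$ gives
\begin{align*}
\dist(x,y)-\varepsilon&\leq\dist(x,cy)\leq \dist(x,p)+r+\dist(q,y),\\
\dist(x,y)-\varepsilon&\leq\dist(cx,y)\leq \dist(x,q)+r+\dist(p,y).
\end{align*}
Since $p$ and $q$ lie on $\gamma$, these say that $\dist(p,q)=|\dist(x,p)-\dist(x,q)|\leq r+\varepsilon$. Hence $\tau(c)\leq\dist(q,cq)\leq 2r+\varepsilon$.
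\end{proof}

Now let $(G,\s)$ be any hierarchically hyperbolic group. Given $c,g\in G$ and $U\in\s$, write
\[
m_U=\max\{\dist_U(1,c),\ \dist_U(g,cg)\}.
\]

\begin{lem}\label{lem:nested}
Let $\varepsilon\geq 0$. Suppose that $c$ fixes a domain $Z$, that $\tau_Z(c)>4E+\varepsilon$, and that $\dist_Z(1,g)\leq\dist_Z(1,c^{\pm1}g)+\varepsilon$ for both signs. Then
\[
\dist_U(1,g)\leq 2m_U+2E\qquad\text{for all }U\nest Z.
\]
\end{lem}

\begin{proof}
Let $\gamma$ be a geodesic in $\cC Z$ from $\pi_Z(1)$ to $\pi_Z(g)$, so that $c\gamma$ is a geodesic from $\pi_Z(c)$ to $\pi_Z(cg)$. By Lemma~\ref{lem:far}, the distance between $\gamma$ and $c\gamma$ exceeds $2E$.

\smallskip
\noindent\textbf{Case 1: $U=Z$.} Complete $\gamma$ and $c\gamma$ to a quadrilateral using geodesics from $\pi_Z(1)$ to $\pi_Z(c)$ and from $\pi_Z(g)$ to $\pi_Z(cg)$. The midpoint of $\gamma$ is not within $E$ of $c\gamma$, so it is within $E$ of one of these two new sides. It is therefore within $m_Z+E$ of an endpoint of $\gamma$.

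\smallskip
\noindent\textbf{Case 2: $U\propnest Z$.} The point $\rho^U_Z$ is not within $E$ of both $\gamma$ and $c\gamma$. By bounded geodesic image, either $\dist_U(1,g)\leq E$ or $\dist_U(c,cg)\leq E$. In the latter case, the triangle inequality gives $\dist_U(1,g)\leq 2m_U+E$.
\end{proof}

\begin{lem}\label{lem:sum}
For each $R\geq0$ there is $L$ such that, if $c,g\in G$ satisfy $\dist_U(1,g)\leq2m_U+R$ for all $U\in\s$, then $|g|\leq L(|c|+|g^{-1}cg|)+L$.
\end{lem}

\begin{proof}
Let $s=\max\{R,s_0\}$. If $\dist_U(1,g)\geq3s$, then $m_U\geq s$, and so $\dist_U(1,g)\leq3m_U$. Thus
\[
\Sigma_{3s}(1,g)\leq 3\,\Sigma_s(1,c)+3\,\Sigma_s(g,cg).
\]
Apply Theorem~\ref{thm:df} to each of the three sums.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Give $G$ the structure from Theorem~\ref{thm:lox}, and fix an integer $N>4E/\tau_0$. Let $a,b$ be Morse elements with $g_0a=bg_0$, and put $c=b^N$, so that $\tau_S(c)>4E$.

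By \eqref{eq:tau}, $\dist_S(1,c^jg_0)\to\infty$ as $|j|\to\infty$. We may thus choose $g\in\langle c\rangle g_0$ minimizing $\dist_S(1,g)$, and we still have $ga=bg$. By minimality, Lemma~\ref{lem:nested} applies with $Z=S$ and $\varepsilon=0$. Every domain is nested in $S$, so Lemma~\ref{lem:sum} applies with $R=2E$ and gives
\[
|g|\leq L(|b^N|+|a^N|)+L\leq LN(|a|+|b|)+L.\qedhere
\]
\end{proof}

\section{A family of hierarchically hyperbolic groups}\label{sec:family}

\subsection{The three properties}
For $U\in\s$, let $\mathbf F_U$ and $\mathbf E_U$ be the sets of consistent tuples indexed by the domains $V\nest U$ and by the domains $V\perp U$, respectively. By \cite[Construction~5.10]{BHS2}, there is a map $\mathbf F_U\times\mathbf E_U\to G$ that sends each pair of tuples to a point whose projections agree with both tuples, up to a uniform error. Call the image of $\mathbf F_U\times\{e\}$, for $e\in\mathbf E_U$, a \emph{slice} of $U$. The projections of any $x\in G$ form a consistent tuple. So, after enlarging $E$, we have the following for all $x\in G$.
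\begin{enumerate}
\item[(S1)] Every slice of $U$ contains a point $x'$ with $\dist_V(x,x')\leq E$ for all $V\nest U$.
\item[(S2)] There is a slice of $U$ all of whose points $x'$ satisfy $\dist_V(x,x')\leq E$ for all $V\perp U$.
\end{enumerate}
Let $G_U$ be the subgroup of elements that fix $U$ and preserve each of its slices. As in \cite{AB}, slices are taken equivariantly, so that $G_{tU}=tG_Ut^{-1}$ for $t\in G$.

\begin{defn}\label{def:props}
The hypotheses of Theorem~\ref{thm:B}, introduced in \cite{AB}, provide the following. We use nothing else about them.
\begin{enumerate}
\item \textbf{($\mathbf F_U$ stabilizers.)} There is $\nu$ such that every $G$--orbit in $\s$ contains a domain $U$ having a slice that lies in the $\nu$--neighborhood of $G_U$.
\item \textbf{(Orthogonal decomposition.)} Containers are \emph{clean}: given pairwise orthogonal domains $Z_1,\dots,Z_k$, the set of domains orthogonal to every $Z_i$ is empty or has a $\nest$--largest element. Moreover, there is $\tau_0>0$ such that, if $c$ has infinite order and fixes $\B(c)=\{Z_1,\dots,Z_k\}$ elementwise, then $\tau_{Z_i}(c)\geq\tau_0$ for all $i$, and $c=c_1\cdots c_k$ with $c_i\in G_{Z_i}$.
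\item \textbf{(Commutative property.)} If $U\perp V$, then $G_U$ and $G_V$ commute.
\end{enumerate}
\end{defn}

The next lemma says that $G_U$ lets us adjust the coordinates nested in $U$ without disturbing those orthogonal to $U$.

\begin{lem}\label{lem:GU}
Suppose that $(G,\s)$ has the $\mathbf F_U$ stabilizers property, and let $D=2E(\nu+2)$. For all $U\in\s$ and $x,y\in G$:
\begin{enumerate}
\item $\dist_V(x,hx)\leq D$ for all $h\in G_U$ and all $V\perp U$;
\item there is $h\in G_U$ with $\dist_V(x,hy)\leq D$ for all $V\nest U$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Take a point $x'$ in the slice given by (S2). Then $hx'$ lies in the same slice, and $h^{-1}V\perp U$, so
\[
\dist_V(x,hx)\leq\dist_V(x,hx')+\dist_{h^{-1}V}(x',x)\leq2E.
\]

(2) By equivariance, we may assume that $U$ has a slice in the $\nu$--neighborhood of $G_U$. Since projections are coarsely Lipschitz, (S1) gives $h_x,h_y\in G_U$ such that $\dist_V(x,h_x)$ and $\dist_V(y,h_y)$ are at most $D/2$ for all $V\nest U$. Put $h=h_xh_y^{-1}$. If $V\nest U$, then $h^{-1}V\nest U$, so
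\[
\dist_V(x,hy)\leq\dist_V(x,h_x)+\dist_{h^{-1}V}(h_y,y)\leq D.\qedhere
\]
\end{proof}

\subsection{Conjugators}
The choice of conjugator below follows \cite{AB}, with minimization in place of alignment along axes. The argument in Case~2 also appears there.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Take $n,M$ from Theorem~\ref{thm:big}, $\tau_0$ from Definition~\ref{def:props}, and $D$ from Lemma~\ref{lem:GU}. Put $\varepsilon=2nD$, and fix a multiple $N$ of $M$ with $N\tau_0/M>4E+\varepsilon$.

Let $a,b$ have infinite order, with $g_0a=bg_0$. Put $c=b^N$ and $\B(b)=\{Z_1,\dots,Z_k\}$, so that $k\leq n$. The orthogonal decomposition property, applied to $b^M$ and to $c$, gives
\[
\tau_{Z_i}(c)>4E+\varepsilon\quad\text{for all }i,\qquad c=c_1\cdots c_k\quad\text{with }c_i\in G_{Z_i}.
\]

\smallskip
\noindent\emph{Step 1: Choosing the conjugator.} For each $i$, choose $r_i\in\mathbb Z$ minimizing $\dist_{Z_i}(1,c^{r_i}g_0)$; this is possible by \eqref{eq:tau}. If some domain is orthogonal to every $Z_i$, let $W$ be the largest such domain, and use Lemma~\ref{lem:GU}(2) to find $h\in G_W$ with $\dist_V(1,hg_0)\leq D$ for all $V\nest W$. Otherwise, let $h=1$. Define
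\[
g=c_1^{r_1}\cdots c_k^{r_k}\,h\,g_0.
\]
The elements $c_1,\dots,c_k,h$ commute with one another, and hence with $c$. Therefore $ga^N=b^Ng$.

\smallskip
\noindent\emph{Step 2: Bounding its length.} Define $m_U$ from $c$ and $g$ as in Section~\ref{sec:A}. We claim that for every $U\in\s$,
\begin{equation}\label{eq:goal}
\dist_U(1,g)\leq 2m_U+R,\qquad\text{where }R=\max\{2E,(n+1)D\}.
\end{equation}
Given this, Lemma~\ref{lem:sum} yields $|g|\leq LN(|a|+|b|)+L$, as required.

\smallskip
\noindent\textbf{Case 1: $U\nest Z_i$ for some $i$.} We have $g=h\big(\prod_{j\neq i}c_j^{r_j-r_i}\big)c^{r_i}g_0$. Thus $g$ is obtained from $c^{r_i}g_0$ by at most $n$ left multiplications, each by an element of some $G_V$ with $V\perp Z_i$. By Lemma~\ref{lem:GU}(1), $\dist_{Z_i}(g,c^{r_i}g_0)\leq nD$. Since $c$ fixes $Z_i$, also $\dist_{Z_i}(c^{\pm1}g,c^{r_i\pm1}g_0)\leq nD$. The choice of $r_i$ now gives
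\[
\dist_{Z_i}(1,g)\leq\dist_{Z_i}(1,c^{r_i\pm1}g_0)+nD\leq\dist_{Z_i}(1,c^{\pm1}g)+\varepsilon,
\]
and \eqref{eq:goal} follows from Lemma~\ref{lem:nested}.

\smallskip
\noindent\textbf{Case 2: $Z_i\propnest U$ for some $i$.} Let $x\in\{1,g\}$. By \eqref{eq:tau}, $\dist_{Z_i}(x,cx)>E$, so a geodesic from $\pi_U(x)$ to $\pi_U(cx)$ passes within $E$ of $\rho^{Z_i}_U$. Hence $\dist_U(x,\rho^{Z_i}_U)\leq m_U+E$. Adding these inequalities for $x=1$ and $x=g$ gives \eqref{eq:goal}.

\smallskip
\noindent\textbf{Case 3: $U\trans Z_i$ for some $i$.} Let $x\in\{1,g\}$. Since $\dist_{Z_i}(x,cx)>2E$, one of $x,cx$ projects to $\cC Z_i$ more than $E$ from $\rho^U_{Z_i}$. By consistency, that element projects to $\cC U$ within $E$ of $\rho^{Z_i}_U$. So again $\dist_U(x,\rho^{Z_i}_U)\leq m_U+E$, and we conclude as in Case~2.

\smallskip
\noindent\textbf{Case 4: $U\perp Z_i$ for all $i$.} Here $U\nest W$, so $\dist_U(1,hg_0)\leq D$. Applying Lemma~\ref{lem:GU}(1) to each of $c_1^{r_1},\dots,c_k^{r_k}$ gives $\dist_U(hg_0,g)\leq nD$. Thus $\dist_U(1,g)\leq(n+1)D$.

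\smallskip
These cases cover all domains, which proves \eqref{eq:goal} and the theorem.
\end{proof}

\begin{rem}
In Theorem~\ref{thm:A}, the conjugator is changed only by a power of $b$, so it continues to conjugate $a$ to $b$. In Theorem~\ref{thm:B}, the elements $c_i$ and $h$ are only known to commute with $b^N$. This is why the conclusion concerns powers, as it does in \cite{AB}.
\end{rem}

\end{document}
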